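\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,paralist}
\setdefaultenum{(a)}{}{}{}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\tX}{\tilde X}
\newcommand{\hX}{\hat X}
\newcommand{\bS}{\bar S}
\newcommand{\pA}{pseudo-Anosov}
\DeclareMathOperator{\Int}{Int}

\begin{document}

\begin{center}
\textbf{\large Mixing of Surface Dynamics Lifted to Nilpotent Covers}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\noindent\textbf{Abstract:}
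Boyland proved that a rel \pA\ map of a compact surface has an iterate with a transitive lift to the universal Abelian cover exactly when its action on first homology has spectral radius one. We show that this criterion holds for every transitive homeomorphism $f$ in the relative isotopy class, and that it is equivalent to each of two stronger properties: (a) for every $c$, an iterate of $f$ has a topologically mixing lift to the universal $c$-step nilpotent cover, and (b) the lifts of the invariant foliations to all of these covers are ergodic. We obtain the corresponding criterion for every invariant cover with virtually nilpotent deck group. The main tools are a semigroup of lifts and the action on the dual trees of the foliations.

\section{Introduction}
An orbit can be dense in a surface $M$ and still see little of its topology. One asks for more by requiring a dense orbit in a covering space, and the larger the cover, the stronger the requirement. For $c\geq1$ let $M_c$ be the cover whose deck group is the largest $c$-step nilpotent quotient of $\pi_1(M)$, so that $M_1$ is the universal Abelian cover. Following Boyland (\cite{Bo}), a homeomorphism is \emph{$H_1$-transitive} when one of its iterates has a transitive lift to $M_1$. We study a stronger property.

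\begin{definition}
A homeomorphism $f:M\to M$ is \emph{nil-mixing} if for every $c\geq 1$ some iterate of $f$ has a topologically mixing lift to $M_c$.
\end{definition}

The main theorem of \cite{Bo} says that three properties of a rel \pA\ map $\phi$ are equivalent: it is $H_1$-transitive, the spectral radius $\rho(\phi_*)$ of its action on $H_1(M)$ is one, and the lift of its unstable foliation $\cF^u$ to $M_1$ has a dense leaf. We extend this from $\phi$ to all transitive homeomorphisms in its class, and from the Abelian cover to all nilpotent covers. We also strengthen density of a leaf to ergodicity. Here a lifted foliation is \emph{ergodic} if every measurable union of leaves is null or conull for area.

\begin{theorem}\label{main}
Let $\phi$ be a homeomorphism of a compact surface $M$ which is \pA\ relative to a finite, possibly empty, set $A$. Let $f$ be any transitive homeomorphism isotopic to $\phi$ rel $A$. The following are equivalent:
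\begin{compactenum}
\item $f$ is $H_1$-transitive,
\item $f$ is nil-mixing,
\item $\rho(f_*)=1$,
\item the lift of $\cF^u$ to $M_1$ has a dense leaf,
\item the lifts of $\cF^u$ and $\cF^s$ to $M_c$ are ergodic for every $c$.
\end{compactenum}
\end{theorem}

No smoothness or invariant area is assumed for $f$. An $H_1$-transitive map is transitive, so the theorem determines all the $H_1$-transitive homeomorphisms in these isotopy classes. Boyland's theorem is the equivalence of (a), (c) and (d) for $f=\phi$, and it is not used in the proof.

Theorem~\ref{main} follows from a statement about a single cover. We formulate it on a punctured surface $X$, such as $\Int(M)-A$, so that covers branched over $A$ are included. If the deck group $G$ is virtually nilpotent, $\rho_G$ denotes the spectral radius of $\phi$ on the first homology of the largest normal nilpotent subgroup of $G$ (see \S\ref{vn}).

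\begin{theorem}\label{cover}
Let $\phi$ be a \pA\ map of $X$, and let $f$ be a transitive homeomorphism of $X$ isotopic to $\phi$. For a regular cover of $X$ to which $\phi$ lifts and whose deck group $G$ is virtually nilpotent, the following are equivalent:
\begin{compactenum}
\item some iterate of $f$ has a transitive lift,
\item some iterate of $f$ has a topologically mixing lift,
\item $\rho_G=1$,
\item one of the two lifted foliations has a dense leaf,
\item both lifted foliations are ergodic.
\end{compactenum}
When these hold there is an open, dense, $\phi$-invariant set $O\subset X$ with the following property. If a lift of $\phi^n$, $n>0$, fixes a point over $O$, then it and the corresponding lift of $f^n$ are topologically mixing.
\end{theorem}

The passage from $\phi$ to $f$ rests in turn on the next result, in which the cover is arbitrary and need not be regular.

\begin{theorem}\label{stable}
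Let $\phi$ and $f$ be as in Theorem~\ref{cover}. If a lift of $\phi^n$, $n>0$, to a connected cover of $X$ is topologically mixing, then so is the corresponding lift of $f^n$.
\end{theorem}

Much of the work on transitive lifts since \cite{Bo} concerns the torus or the identity class. Guelman, Koropecki and Tal showed that a lift of a transitive torus homeomorphism isotopic to the identity is transitive when zero is interior to its rotation set (\cite{GKT}). Addas-Zanata obtained mixing lifts of torus diffeomorphisms (\cite{AZ}). With de Paula Jacoia he studied the universal cover in higher genus, in the identity class and under an additional hypothesis on periodic orbits (\cite{AJ}). For Anosov flows, Barthelm\'e and Lu treat Abelian covers, and all regular covers in the $\R$-covered case (\cite{BL}). Ergodicity of lifted \pA\ foliations was proved by Pollicott and Sharp for a class of $\Z^d$-covers (\cite{PS}; see \cite{ACRT} for recent work on such covers).

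The work closest to Theorem~\ref{stable} is that of Garc\'ia-Sassi and Tal (\cite{GT}). They show that every homeomorphism in a rel \pA\ class on a closed surface of positive genus has a mixing monotone factor on the same surface. Like them, we use Fathi's version (\cite{Fa}) of Handel's global shadowing (\cite{Ha}), together with a planar crossing argument. What Theorem~\ref{stable} adds is control of the deck transformation at which a crossing occurs.

In \cite{Bo} the mixing lifts to $M_1$ are detected by a homological rotation set. No such test is possible on $M_2$: in \S\ref{engel} we find lifts to $M_2$ which are not transitive although they cover a mixing lift to $M_1$. We work instead with the semigroup of all lifts, of all iterates, which stretch a fixed rectangle across itself. In \S\ref{model} we show that it generates the group of all lifts, and \S\ref{lemmas} contains the algebra which then produces mixing. These tools are applied to $\phi$ and its foliations in \S\ref{lifted}, and Theorem~\ref{stable} is proved in \S\ref{homeos}. The last two sections complete the proofs and give examples, one of which shows that nilpotent covers cannot be replaced by metabelian ones in Theorem~\ref{main}.

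\section{Topological Transitivity and Covering Spaces}
Surfaces are connected and orientable, homeomorphisms preserve orientation, and an iterate is a positive power. An automorphism of the zero vector space is given spectral radius one.

\subsection{Transitive and mixing maps}
A surface homeomorphism $h$ is \emph{transitive} if it has a dense orbit. Since a surface has no isolated points, the points whose forward and backward orbits are both dense then form a dense $G_\delta$-set. We call $h$ \emph{(topologically) mixing} if for all nonempty open $U,V$ we have $h^k(U)\cap V\neq\emptyset$ for all large $k$. Both properties can be checked on any open, dense, invariant subset.

\subsection{Pseudo-Anosov maps of punctured surfaces}
From now on $X$ is a closed surface with a finite, possibly empty, set of punctures removed. The map $\phi:X\to X$ is \pA\ with dilatation $\lambda>1$, and one-prongs are allowed only at the punctures. A rel \pA\ map of a compact surface restricts to such a map on $\Int(M)-A$. The map $\phi$ is mixing, has dense periodic points, and has a Markov partition (\cite{FLP}; see also \cite[\S6.1]{Bo}).

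The transverse measures define a singular flat metric, whose area is preserved by $\phi$. We call the unstable direction horizontal and the stable direction vertical. \emph{Leaves} are taken in the complement of the singularities and punctures. A leaf is \emph{regular} if it has infinite length in both directions. All but countably many leaves in any cover are regular.

\subsection{The group of lifts}
Let $\tX$ be the universal cover of $X$, which is a plane, and let $\pi$ be its deck group. The lifts to $\tX$ of all the maps $\phi^n$, $n\in\Z$, form a group $\cL$. A lift of $\phi^n$ has \emph{degree} $n$. Fixing a lift $\Phi$ of $\phi$, we have $\cL=\pi\rtimes\langle\Phi\rangle$.

Let $f$ be a homeomorphism of $X$ isotopic to $\phi$. Lifting an isotopy, starting at $\Phi$, gives a lift $F$ of $f$ with $FgF^{-1}=\Phi g\Phi^{-1}$ for all $g\in\pi$. For $\gamma=g\Phi^n$ the \emph{corresponding lift} of $f^n$ is $\gamma_f=gF^n$. The map $\gamma\mapsto\gamma_f$ is a homomorphism, and every lift of $f^n$ has this form.

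The regular covers to which $\phi$ lifts are the surfaces $X_N=\tX/N$ with $N\subset\pi$ normal in $\cL$. For such a cover put
\[
G=\pi/N,\qquad \Gamma=\cL/N .
\]
Thus $G$ is the deck group and $\Gamma$ is the group of lifts of powers of $\phi$ to $X_N$. Both are finitely generated. We keep the notations $\Phi$ and $\gamma_f$ on $X_N$.

\subsection{Virtually nilpotent covers}\label{vn}
Assume that $G$ is virtually nilpotent. Its largest normal nilpotent subgroup $G_0$ is characteristic and has finite index. So $\Gamma$ acts by conjugation on $H_1(G_0;\R)$, through integer matrices of determinant $\pm1$. Let $\rho_G\geq1$ be the spectral radius of $\Phi$ in this action.

The subgroup $G$ acts through the finite group $G/G_0$. Hence if $\gamma$ has degree $n>0$, the matrices of $\gamma^k$ and $\Phi^{nk}$ differ by factors from a finite group, and $\gamma$ has spectral radius $\rho_G^n$. In particular $\rho_G$ does not depend on the choice of $\Phi$. The next fact is well known.

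\begin{lemma}\label{vnil}
If $\rho_G=1$, then $\Gamma$ is virtually nilpotent.
\end{lemma}

\begin{proof}
By Kronecker's theorem the eigenvalues of $\Phi$ are roots of unity. Choose a positive power $\Psi$ of $\Phi$ which is unipotent on $H_1(G_0;\R)$ and trivial on the torsion of $H_1(G_0;\Z)$. Then $\Psi$ is unipotent on $H_1(G_0;\Z)$ and on its tensor powers. The factors of the lower central series of $G_0$ are equivariant quotients of these tensor powers. So this series can be refined to one on whose factors both $G_0$ and $\Psi$ act trivially. The finite index subgroup $\langle G_0,\Psi\rangle$ is therefore nilpotent.
\end{proof}

\section{A Semigroup Model for Lifted Pseudo-Anosov Maps}\label{model}

\subsection{The dual trees}\label{trees}
Let $\hX$ be the metric completion of $\tX$. The added points lie over the punctures and will be called \emph{cusps}. The space $\hX$ is a CAT(0) piecewise Euclidean complex with finitely many shapes of cells.

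Let $d^u(x,y)$ and $d^s(x,y)$ be the infima of the horizontal and of the vertical variation of paths from $x$ to $y$. Let $T^u,T^s$ be the completions of the metric spaces defined by these two pseudometrics, and let $p^u,p^s$ be the projections from $\hX$. We use the following standard facts (see \cite{FLP,MS,Fa} and \cite[\S24]{St}).

\begin{compactenum}[(T1)]
\item $T^u$ is a complete $\R$-tree, and the interior points of its arcs lie in $p^u(\tX)$. The map $p^u$ is constant on vertical segments and isometric on horizontal ones. Each regular stable leaf is an entire fiber of $p^u$. The same holds for $T^s$ with the two directions exchanged.
\item Flat geodesics minimize both variations, so $d=d^u+d^s$ lies between the flat metric and $\sqrt2$ times it. Thus $p=(p^u,p^s)$ embeds $(\hX,d)$ isometrically in $Z=T^u\times T^s$ with the sum metric.
\item The group $\cL$ acts on both trees, and $p$ is equivariant. An element of degree $n$ multiplies distances by $\lambda^n$ in $T^u$ and by $\lambda^{-n}$ in $T^s$.
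\end{compactenum}
We also write $d$ for the metrics of $T^u$, $T^s$ and $Z$.

\subsection{Rectangles and the crossing semigroup}
A \emph{rectangle} is an embedded, closed, nondegenerate Euclidean rectangle $Q\subset\tX$ with horizontal and vertical sides which contains no singularity. Its image $p(Q)$ is a product of arcs $Q^u\times Q^s$. We say that $Q$ \emph{crosses} $Q'$, and write $Q\succeq Q'$, if
\[
Q^u\supset (Q')^u\quad\text{and}\quad Q^s\subset (Q')^s .
\]
This relation is transitive and $\cL$-invariant. Since $p$ is injective, $Q\succeq Q'$ implies that $Q\cap Q'$ is a horizontal strip running across the full width of $Q'$.

\begin{lemma}\label{cross}
Let $Q,Q'$ be rectangles, and let $K\subset\Int Q$ and $K'\subset\Int Q'$ be compact. If $\gamma\in\cL$ has sufficiently large degree and $\gamma K\cap K'\neq\emptyset$, then $\gamma Q\succeq Q'$. In particular, $\gamma Q\succeq Q'$ for some $\gamma\in\cL$.
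\end{lemma}

\begin{proof}
Let $x\in\gamma K\cap K'$ and let $n$ be the degree. The horizontal segment of $\gamma Q$ through $x$ extends at least $\lambda^n\operatorname{dist}(K,\partial Q)$ in each direction. For large $n$ it therefore contains the horizontal segment of $Q'$ through $x$. The vertical segment of $\gamma Q$ through $x$ has length $\lambda^{-n}$ times the height of $Q$, so for large $n$ it lies in $Q'$. The last assertion follows by taking $K$ and $K'$ to be disks, since $\phi$ is mixing.
\end{proof}

\begin{definition}
Fix a rectangle $R$. The \emph{crossing semigroup} is
\[
S=\{\gamma\in\cL:\gamma R\succeq R\}.
\]
Its image in $\Gamma=\cL/N$ is denoted $\bS$.
\end{definition}

The set $S$ contains $1$, and it is closed under products because $\gamma\delta R\succeq\gamma R\succeq R$ for $\gamma,\delta\in S$. The next proposition is a version of the principle that the closed orbits of a transitive hyperbolic flow generate the fundamental group (compare Fried \cite{Fr} and Adachi \cite{Ad}). It takes the place of the finite transitivity property of \cite{Bo}.

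\begin{proposition}\label{generate}
$S$ generates $\cL$ as a group.
\end{proposition}

\begin{proof}
Let $H=\langle S\rangle$. For a rectangle $Q$ put $J(Q)=\{\gamma:\gamma Q\succeq R\}$. By Lemma~\ref{cross} this set is nonempty, and there is a $\delta$ with $\delta R\succeq Q$. Then $J(Q)\delta\subset S$, so $J(Q)$ lies in a single coset $\kappa(Q)\in H\backslash\cL$.

Suppose that the interiors of $Q$ and $Q'$ meet. Lemma~\ref{cross}, applied to a disk $K$ lying in both interiors, gives an element of $J(Q)\cap J(Q')$. Hence $\kappa(Q)=\kappa(Q')$. The interiors of rectangles cover the set of nonsingular points of $\tX$, which is connected, so $\kappa$ is constant. Since $1\in J(R)$ and $\gamma\in J(\gamma^{-1}R)$, we get $H\gamma=H$ for every $\gamma\in\cL$.
\end{proof}

\subsection{Cofinal elements}
\begin{definition}
Let $\Sigma$ be a subsemigroup of a group $\Gamma$. An element $\gamma\in\Gamma$ is \emph{cofinal} for $\Sigma$ if for all $a,b\in\Gamma$ we have $a\gamma^kb\in\Sigma$ for all sufficiently large $k$.
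\end{definition}

A conjugate of a cofinal element is cofinal. If $\gamma^m$ is cofinal for some $m>0$, then so is $\gamma$, as one sees by replacing $b$ by $\gamma^rb$ for $0\leq r<m$.

\begin{lemma}\label{cofmix}
If $\gamma\in\Gamma=\cL/N$ is cofinal for $\bS$, then $\gamma$ is mixing on $X_N$.
\end{lemma}

\begin{proof}
Given nonempty open $U,V\subset X_N$, take rectangles $Q,Q'$ which project into them. Choose $a,b\in\cL$ with $bQ\succeq R$ and $aR\succeq Q'$. For each large $k$ there is an $s\in S$ such that $asb$ projects to $\gamma^k$. Then $asbQ\succeq asR\succeq aR\succeq Q'$, and so $\gamma^kU$ meets $V$.
\end{proof}

\section{Lemmas}\label{lemmas}
In this section $\Gamma$ is any finitely generated group, and $\Sigma$ is a subsemigroup which contains $1$ and generates $\Gamma$ as a group.

\subsection{Common denominators}
The first lemma is the classical Ore property.

\begin{lemma}\label{ore}
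If $\Gamma$ has subexponential growth, then $\Gamma=\Sigma\Sigma^{-1}=\Sigma^{-1}\Sigma$. Moreover, for every finite $B\subset\Gamma$ there are $s_1,s_2\in\Sigma$ with $s_1B\subset\Sigma$ and $Bs_2\subset\Sigma$.
\end{lemma}

\begin{proof}
Let $s,t\in\Sigma$. By the growth hypothesis, two different positive words in $s,t$ of the same length are equal in $\Gamma$. Cancelling their common prefix gives $s\Sigma\cap t\Sigma\neq\emptyset$, that is, $s^{-1}t\in\Sigma\Sigma^{-1}$. It follows that $\Sigma\Sigma^{-1}$ is a subgroup, and so it equals $\Gamma$.

For $B=\{b_1,\dots,b_r\}$ we can now choose successively $t_i\in\Sigma$ with $b_it_1\cdots t_i\in\Sigma$, and we put $s_2=t_1\cdots t_r$. The other two assertions are symmetric.
\end{proof}

\subsection{The main induction lemma}
The induction below is of the kind used to prove controllability of linear systems on nilpotent Lie groups (\cite{DS,CSCA}). What matters for us is that $B$ does not depend on $\gamma$.

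\begin{lemma}\label{induct}
Let $\Gamma_0$ be a finitely generated nilpotent group. There is a finite set $B\subset\Gamma_0$ such that for all $\gamma,g\in\Gamma_0$ and all sufficiently large $k$,
\[
\gamma^kg\in(\gamma B)^k\quad\text{and}\quad g\gamma^k\in(B\gamma)^k .
\]
\end{lemma}

\begin{proof}
Let $\Gamma_0=L_1\supset\dots\supset L_{c+1}=1$ be the lower central series. Each $L_i$ is finitely generated. Let $B=B^{-1}$ be a finite set containing $1$ and generators for every $L_i$.

We show by induction on $i$ that $\gamma^kg\in(\gamma B)^kL_i$ for some $k\geq0$. For $i=1$ take $k=0$. Suppose that $\gamma^kg=rb_1\cdots b_l$ with $r\in(\gamma B)^k$ and $b_j\in B\cap L_i$. The $b_j$ are central modulo $L_{i+1}$, so
\[
\gamma^{k+l}g\equiv(\gamma b_1)\cdots(\gamma b_l)\,r \pmod{L_{i+1}},
\]
which is the induction step. At $i=c+1$ we get $\gamma^kg\in(\gamma B)^k$ for one $k$, and then for all larger $k$ because $\gamma\in\gamma B$. For the second assertion apply the first to $\gamma^{-1}$ and $g^{-1}$, and take inverses.
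\end{proof}

\begin{proposition}\label{cofinal}
If $\Gamma$ is virtually nilpotent, there is a $w\in\Sigma$ such that every element of $w\Sigma$ is cofinal for $\Sigma$.
\end{proposition}

\begin{proof}
Let $\Gamma_0$ be a normal nilpotent subgroup of finite index $m$, and take $B\subset\Gamma_0$ from Lemma~\ref{induct}. Since $\Gamma$ has polynomial growth, Lemma~\ref{ore} gives $s_1,s_2$ for this $B$. Put $w=s_1s_2$.

An element of $w\Sigma$ is conjugate to some $\gamma\in s_2\Sigma s_1$, and it suffices to show that $\delta=\gamma^m$ is cofinal. We have $\delta\in\Gamma_0\cap s_2\Sigma s_1$, so $\delta B\subset\Sigma$ and $B\delta\subset\Sigma$.

The image of $\Sigma$ in the finite group $\Gamma/\Gamma_0$ is a generating subsemigroup, hence the whole group. So any $a,b\in\Gamma$ can be written $a=sa_0$ and $b=b_0t$, with $s,t\in\Sigma$ and $a_0,b_0\in\Gamma_0$. By Lemma~\ref{induct},
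\[
a\delta^{k+l}b=s\,(a_0\delta^k)(\delta^lb_0)\,t\in\Sigma
\]
for all large $k$ and $l$.
\end{proof}

\section{Lifted Pseudo-Anosov Maps and Their Foliations}\label{lifted}
We return to a cover $X_N$ and its groups $G\subset\Gamma$. By Proposition~\ref{generate}, the results of \S\ref{lemmas} apply with $\Sigma=\bS$.

\subsection{Sufficient conditions for mixing}
\begin{theorem}\label{pAmix}
If $\Gamma$ is virtually nilpotent, there is an open, dense, $\phi$-invariant set $O\subset X$ such that every element of $\Gamma$ of positive degree which fixes a point over $O$ is mixing on $X_N$. Such elements exist.
\end{theorem}

\begin{proof}
Let $w\in S$ project to the element given by Proposition~\ref{cofinal}. Since $wR\succeq R$, the open set $W=\Int R\cap\Int wR$ is nonempty. Let $O$ be the projection to $X$ of $\bigcup_{\delta\in\cL}\delta W$. It is open and invariant, and so it is dense. It contains a periodic point, which gives the last assertion.

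Consider an element of $\Gamma$ of positive degree which fixes a point over $O$. After a conjugation it is the image of some $\gamma\in\cL$ which fixes a point $x\in W$. For every $m$, the map $w^{-1}\gamma^m$ sends $x\in\Int R$ to $w^{-1}x\in\Int R$. By Lemma~\ref{cross} it belongs to $S$ when $m$ is large, so $\gamma^m\in wS$. The image of $\gamma^m$ in $\Gamma$ is thus cofinal, and so is that of $\gamma$. Now apply Lemma~\ref{cofmix}.
\end{proof}

\subsection{Ergodicity of the lifted foliations}
The next theorem does not require nilpotence. Its proof adapts the entropy method for random walks of Avez (\cite{Av}) and Kaimanovich and Vershik (\cite{KV}). The analogous link between random walks and horocycle flows on covers is due to Kaimanovich (\cite{Ka}).

\begin{theorem}\label{ergodic}
If $\Gamma$ has subexponential growth, then the lifts of $\cF^s$ and $\cF^u$ to $X_N$ are ergodic, and almost every leaf of each is dense.
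\end{theorem}

\begin{proof}
Replacing $\phi$ by $\phi^{-1}$ exchanges the foliations, so we treat $\cF^s$. Let $E\subset X_N$ be a measurable union of stable leaves.

Take a Markov partition for $\phi$ with open rectangles $P_1,\dots,P_r$, fine enough that each $\phi(P_i)\cap P_j$ has at most one component. A \emph{cell of type $i$} is a lift of $P_i$ to $X_N$. The group $G$ acts simply transitively on the cells of each type. We first show that $E$ is null or conull in each cell.

Choose any cells $\Delta_1,\dots,\Delta_r$, one of each type. Let $x$ be distributed according to normalized area on their union, and let $Y_n$ be the cell containing $\Phi^nx$. Given $Y_0,\dots,Y_n$, the point $\Phi^nx$ is uniformly distributed in a horizontal strip of full width in $Y_n$, while the later cells depend only on its horizontal coordinate. Hence $(Y_n)$ is a Markov chain. Conversely, $Y_n,Y_{n+1},\dots$ determine the vertical segment of $Y_n$ through $\Phi^nx$. Since $\Phi^nE$ is a union of stable leaves, $1_E(x)$ is almost surely a function of $(Y_n,Y_{n+1},\dots)$, for every $n$.

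Let $h_n=H(Y_n\mid Y_0)$ be the conditional Shannon entropy. An element $g\in G$ carries the chain started at a cell $\Delta$ to the chain started at $g\Delta$, acting at time $n$ by $\Phi^ng\Phi^{-n}$. So the entropy of the $n$-step distribution from a cell depends only on its type. As $\phi$ preserves area, the distribution of the type of $Y_k$ does not depend on $k$. Therefore $H(Y_n\mid Y_k)=h_{n-k}$ for $k\leq n$. By the Markov property, the conditional mutual information satisfies
\begin{equation}\label{info}
I\bigl((Y_1,\dots,Y_k);1_E\mid Y_0\bigr)\leq I\bigl((Y_1,\dots,Y_k);Y_n\mid Y_0\bigr)=h_n-h_{n-k}.
\end{equation}

Let $D$ be the finite set of elements $\delta\in\Gamma$ of degree one with $\delta\Delta_i\cap\Delta_j\neq\emptyset$ for some $i,j$. Write $Y_n=g_n\Delta_{i_n}$ with $g_n\in G$. Then $g_0=1$ and $g_n^{-1}\Phi g_{n-1}\in D$, so $g_n^{-1}\Phi^n\in D^n$. It follows that $h_n\leq\log(r|D^n|)=o(n)$.

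For fixed $k$ the infimum over $n$ of the right side of \eqref{info} is thus zero. Hence
\[
\operatorname{Prob}(E\mid Y_0,\dots,Y_k)=\operatorname{Prob}(E\mid Y_0)
\]
for all $k$. By martingale convergence $1_E$ is almost surely a function of $Y_0$. The cells $\Delta_i$ were arbitrary, so $E$ is null or conull in each cell.

Now let $Q,Q'\subset\tX$ be rectangles which project into two given cells, and suppose that the preimage $\tilde E$ of $E$ is conull in $Q$. Choose $a,b\in\cL$ with $Q\succeq aR$ and $Q'\succeq bR$. By Lemma~\ref{ore} there are $s,t\in S$ and $g\in N$ with $as^{-1}=gbt^{-1}$. Since $R\succeq s^{-1}R$ and $R\succeq t^{-1}R$, both $Q$ and $gQ'$ cross the rectangle $as^{-1}R$. By Fubini's theorem almost every vertical segment of this rectangle lies in $\tilde E$. So $\tilde E$ has positive area in $gQ'$, and hence in $Q'$. Thus if $E$ is conull in one cell it is conull in all of them, which proves ergodicity.

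The union of the leaves meeting a nonempty open set is open, and so it is conull. Using a countable base, we see that almost every leaf is dense.
\end{proof}

\subsection{The necessary condition}
This is the expansion argument of \cite{Bo}, carried out over a finite cover.

\begin{proposition}\label{necessary}
Assume that $G$ is virtually nilpotent and $\rho_G>1$, and let $f$ be any homeomorphism isotopic to $\phi$. Then no lift of an iterate of $f$ to $X_N$ is transitive, and neither lifted foliation has a dense leaf.
\end{proposition}

\begin{proof}
Let $\gamma\in\Gamma$ have nonzero degree. Its matrix on $H_1(G_0;\R)$ has determinant $\pm1$ and an eigenvalue off the unit circle. So there are $\mu\in\C$ with $|\mu|>1$ and a nonzero homomorphism $\chi:G_0\to\C$ with $\chi(\gamma g\gamma^{-1})=\mu\chi(g)$.

Regard $\chi$ as a cohomology class on the finite cover $X_0=X_N/G_0$ of $X$. Its values on small loops around the punctures form a finite set which is invariant under multiplication by $\mu$, so they vanish. Thus $\chi$ is represented by a closed one-form which is zero near the punctures and singularities. A primitive $\theta:X_N\to\C$ of the lifted form is Lipschitz and unbounded, and $\theta(gx)=\theta(x)+\chi(g)$ for $g\in G_0$.

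For $h=\gamma$ or $h=\gamma_f$, the function $\theta\circ h-\mu\theta$ descends to $X_0$ and is constant near each puncture. Its modulus is therefore bounded by some $C_1$. On the nonempty open set where $|\theta|>(C_1+1)/(|\mu|-1)$ we have $|\theta\circ\gamma_f|\geq|\theta|+1$. No point of this set has a dense forward orbit, so $\gamma_f$ is not transitive.

The functions $\mu^{-k}\theta\circ\gamma^k$ converge uniformly to a continuous function at bounded distance from $\theta$, which is therefore not constant. Since $\theta$ is Lipschitz, the limit is constant on stable leaves if $\gamma$ has positive degree, and on unstable leaves if $\gamma$ has negative degree. So no leaf is dense.
\end{proof}

\section{Transitive Homeomorphisms in a Pseudo-Anosov Class}\label{homeos}
In this section $f$ is a transitive homeomorphism of $X$ isotopic to $\phi$. We use the notation of \S\ref{trees}.

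\subsection{Orbits in the product of the trees}
\begin{lemma}\label{discrete}
A nontrivial element of $\pi$ fixes at most one cusp. Every $\pi$-orbit in $Z$ is closed.
\end{lemma}

\begin{proof}
Suppose that $g\neq1$ fixes a cusp $v$. The vertical rays from $v$, on which $p^u$ is constant, cut $\hX$ into sectors. The element $g$ moves each sector to a different one, so every path from $x$ to $gx$ meets one of these rays. Hence $d^u(x,gx)=2d^u(x,v)$ for $x\in\hX$, and likewise for $d^s$. Passing to the completions,
\begin{equation}\label{elliptic}
d(z,gz)=2\,d(z,p(v))\qquad\text{for all } z\in Z.
\end{equation}
This gives the first assertion.

Cellular isometries of a piecewise Euclidean complex with finitely many shapes are semisimple, and their translation lengths form a discrete set (\cite{Br}). As $\pi$ acts freely on $\tX$, there is thus an $\epsilon_0>0$ such that each $g\neq1$ which fixes no cusp translates a geodesic line of $\hX$ by at least $\epsilon_0$. For $x$ on this line and $z\in Z$, (T2) gives
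\[
k\epsilon_0\leq d(p(x),g^kp(x))\leq 2\,d(p(x),z)+k\,d(z,gz)
\]
for all $k>0$. Hence $d(z,gz)\geq\epsilon_0$.

The images of the cusps form a $\pi$-invariant, uniformly discrete subset of $Z$. If $z$ belongs to this set, so does its orbit. Otherwise $z$ has positive distance from it, and \eqref{elliptic} and the last inequality bound $d(z,gz)$ away from zero for all $g\neq1$. In both cases $\pi z$ is uniformly discrete, and so it is closed.
\end{proof}

\subsection{The semiconjugacy}
For closed surfaces the following construction is Fathi's (\cite{Fa}).

\begin{lemma}\label{fathi}
There are a continuous map $q=(q^u,q^s):\tX\to Z$ and a constant $C$ such that $q\circ\gamma_f=\gamma\circ q$ for all $\gamma\in\cL$, and
\[
d(q^u(x),p^u(x))\leq C,\qquad d(q^s(x),p^s(x))\leq C\qquad\text{for all } x\in\tX.
\]
\end{lemma}

\begin{proof}
The function $d(Fx,\Phi x)$ is continuous and $\pi$-invariant. To see that it is bounded we need only look near a puncture. Both $f$ and $\phi$ send a sufficiently small punctured disk into one punctured metric disk $D$. Let $g\neq1$ preserve a component of the preimage of the small disk. The images of this component under $F$ and $\Phi$ lie in components of the preimage of $D$ which are both preserved by $FgF^{-1}=\Phi g\Phi^{-1}$. These two components coincide by Lemma~\ref{discrete}, and such a component is bounded because it lies in a ball about a cusp.

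So $d(Fx,\Phi x)\leq C_0$ for some $C_0$. In the same way we may assume $d(F^{-1}x,\Phi^{-1}x)\leq C_0$. Put
\[
q^u=\lim_{n\to\infty}\Phi^{-n}\circ p^u\circ F^n,\qquad q^s=\lim_{n\to\infty}\Phi^{n}\circ p^s\circ F^{-n}.
\]
By (T3) the terms of index $n$ and $n+1$ are within $C_0\lambda^{-n-1}$ of each other. So the limits are uniform, and we may take $C=C_0/(\lambda-1)$. Every term is $\pi$-equivariant, and shifting the index gives $q\circ F=\Phi\circ q$.
\end{proof}

The next lemma is the only place where the transitivity of $f$ is used.

\begin{lemma}\label{nonconstant}
Neither $q^u$ nor $q^s$ is constant on a nonempty open set.
\end{lemma}

\begin{proof}
Suppose that $q^u\equiv\xi$ on a nonempty open set $U$. Choose $x\in U$ whose projection to $X$ has a dense forward $f$-orbit. There is a $\gamma\in\cL$ of degree $n>0$ with $\gamma_fx\in U$, and then $\gamma\xi=q^u(\gamma_fx)=\xi$. On the complete space $T^s$ the map $\gamma$ is a contraction; let $\eta$ be its fixed point. With $z=(\xi,\eta)$ we have
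\[
q(\gamma_f^mx)=\gamma^mq(x)\to z\qquad\text{as } m\to\infty .
\]

Any $y\in\tX$ is a limit of points $g_jF^i\gamma_f^{m_j}x$, where $g_j\in\pi$, $m_j\to\infty$, and $0\leq i<n$ is fixed. The $g_j$ act isometrically on $Z$, so $g_j\Phi^iz\to q(y)$. By Lemma~\ref{discrete}, $q(y)$ belongs to the $\pi$-orbit of $\Phi^iz$.

The connected set $q(\tX)$ is therefore countable, and so it is a point. This is impossible, since $q$ is at bounded distance from the unbounded map $p$. For $q^s$, use $f^{-1}$ and $\phi^{-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{stable}}
The theorem follows from a statement in the universal cover which is uniform over all lifts.

\begin{proposition}\label{transfer}
For all nonempty open $U,V\subset\tX$ there are nonempty open $U',V'\subset\tX$ and an integer $n_0$ such that, for every $\gamma\in\cL$ of degree at least $n_0$,
\[
\gamma U'\cap V'\neq\emptyset\quad\text{implies}\quad\gamma_fU\cap V\neq\emptyset .
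\]
\end{proposition}

\begin{proof}
We first choose $U'$, $V'$ and $n_0$. By Lemma~\ref{nonconstant} there is a compact arc $\alpha\subset U$ on which $q^u$ is not constant. By (T1), $q^u(\alpha)$ contains a nondegenerate arc $I$ with endpoints $p^u(x_1)$ and $p^u(x_2)$, where $x_i\in\tX$. Join $x_1$ to $x_2$ by finitely many horizontal and vertical segments. Their images cover $I$, so a nondegenerate piece of one of the horizontal segments maps into $I$. Thickening part of this piece gives a rectangle $Q$ with $Q^u\subset q^u(\alpha)$. In the same way we find an arc $\beta\subset V$ and a rectangle $Q'$ with $(Q')^s\subset q^s(\beta)$.

Let $U'\subset Q$ and $V'\subset Q'$ be open disks at distance at least $\epsilon>0$ from $\partial Q$ and $\partial Q'$, respectively. Let $L$ be the diameter of $q(\alpha)\cup q(\beta)\cup p(Q)\cup p(Q')$. Put $n_0=2n_1$, where $n_1$ satisfies
\[
\lambda^{-n_1}L\leq1\quad\text{and}\quad\lambda^{n_1}\epsilon\geq2C+2 .
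\]

Now let $\gamma$ have degree at least $n_0$, and assume that $U'\cap\gamma^{-1}V'\neq\emptyset$. This open set contains a point $x$ both of whose leaves are regular. Write $\gamma=\gamma_2\gamma_1$ with both factors of degree at least $n_1$, and put
\[
o=\gamma_1x,\qquad \alpha'=(\gamma_1)_f\,\alpha,\qquad \beta'=(\gamma_2)_f^{-1}\beta .
\]
It suffices to show that $\alpha'$ meets $\beta'$. Let $\ell^u,\ell^s:\R\to\tX$ be the two leaves through $o$, parametrized by arc length from $o$.

By Lemma~\ref{fathi} and (T3), the set $q^s(\alpha')=\gamma_1q^s(\alpha)$ lies within distance $1$ of $p^s(o)$. Hence
\begin{equation}\label{thin}
d^s(y,o)\leq C+1\qquad\text{for all } y\in\alpha'.
\end{equation}
Also, $q^u(\alpha')\supset\gamma_1Q^u$ contains the arc $p^u\ell^u([-2C-2,2C+2])$. The path connected set $p^u(\alpha')$ comes within $C$ of both endpoints of this arc. As $T^u$ is a tree, it contains $p^u\ell^u([-C-2,C+2])$.

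Pick $t\in(C+1,C+2)$ such that the stable leaves through $\ell^u(\pm t)$ are regular. By (T1), $\alpha'$ meets these two leaves, say at $y_\pm$. Define a path $\Lambda^u$ by replacing $\ell^u([-t,t])$ in $\ell^u$ with three pieces: the vertical segment from $\ell^u(-t)$ to $y_-$, the subarc of $\alpha'$ from $y_-$ to $y_+$, and the vertical segment from $y_+$ to $\ell^u(t)$. By \eqref{thin} the vertical segments have length at most $C+1$. Therefore
\[
d^s(\cdot,o)\leq C+1\ \text{ on }\Lambda^u,\qquad d^u(\cdot,o)>C+1\ \text{ on }\Lambda^u-\alpha'.
\]
The symmetric construction, using $o=\gamma_2^{-1}(\gamma x)$, modifies a compact piece of $\ell^s$ to give a path $\Lambda^s$ with
\[
d^u(\cdot,o)\leq C+1\ \text{ on }\Lambda^s,\qquad d^s(\cdot,o)>C+1\ \text{ on }\Lambda^s-\beta'.
\]
These four inequalities show that $\Lambda^u\cap\Lambda^s\subset\alpha'\cap\beta'$.

The leaves $\ell^u$ and $\ell^s$ are properly embedded lines in the plane $\tX$. They meet only at $o$, where they cross. The paths $\Lambda^u$ and $\Lambda^s$ are obtained from them by compactly supported homotopies, and these preserve the intersection number modulo two. So $\Lambda^u$ meets $\Lambda^s$, and hence $\alpha'$ meets $\beta'$.
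\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{stable}:}]
Write the cover as $\tX/N$ for a subgroup $N\subset\pi$. The given lift is induced by an element $\gamma\in\cL$ of positive degree which normalizes $N$. For nonempty open $U,V\subset\tX$, take $U',V',n_0$ from Proposition~\ref{transfer}. Since $\gamma$ is mixing on $\tX/N$, for every large $k$ there is a $g\in N$ with $g\gamma^kU'\cap V'\neq\emptyset$. For large $k$ the degree of $g\gamma^k$ is at least $n_0$, and so $g\gamma_f^kU\cap V\neq\emptyset$. Thus $\gamma_f$ is mixing on $\tX/N$.
\end{proof}

\section{Mixing on Nilpotent Covers}

\subsection{Proofs of the main theorems}
\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{cover}:}]
Assume (c). By Lemma~\ref{vnil}, $\Gamma$ is virtually nilpotent. Theorems~\ref{pAmix} and~\ref{stable} then give (b) and the final assertion. Since $\Gamma$ has polynomial growth, Theorem~\ref{ergodic} gives (e).

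Clearly (b) implies (a), and (e) implies (d) as at the end of the proof of Theorem~\ref{ergodic}. Each of (a) and (d) implies (c) by Proposition~\ref{necessary}.
\end{proof}

\begin{proof}[\textbf{\upshape Proof of Theorem~\ref{main}:}]
Let $X=\Int(M)-A$. The preimage of $X$ in $M_c$ is a connected regular cover $X_N$ to which $\phi$ lifts. It is open, dense and conull in $M_c$, and it is invariant under all lifts of $f$. So transitivity, mixing, density of leaves and ergodicity may all be checked on $X_N$.

The deck group $G$ is nilpotent, so $G_0=G$ and $H_1(G_0)=H_1(M)$. Hence $\rho_G=\rho(\phi_*)=\rho(f_*)$ for every $c$. By Theorem~\ref{cover}, (c) implies all of the other conditions. Each of them implies (c) by the same theorem applied to $M_1$.
\end{proof}

\subsection{The identity class}
Let $f$ be a homeomorphism of a closed surface of genus at least two which is isotopic to the identity. Its \emph{ergodic rotation set} is the set of homological rotation vectors of its ergodic invariant probability measures. Guih\'eneuf and Militon proved that this set has interior in $H_1(M;\R)$ if and only if $f$ is isotopic to a \pA\ map relative to a finite invariant set (\cite{GM}). Since $f_*$ is the identity, Theorem~\ref{main} gives a statement with no \pA\ hypothesis.

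\begin{corollary}
Let $f$ be a transitive homeomorphism of a closed surface of genus at least two which is isotopic to the identity. If its ergodic rotation set has nonempty interior, then $f$ is nil-mixing.
\end{corollary}

\section{Examples}

\subsection{Metabelian covers}
A hyperbolic matrix in $\mathrm{SL}(2,\Z)$ induces a \pA\ map $\phi$ of the four-punctured sphere
\[
X=(\R^2-\tfrac12\Z^2)/G,\qquad G=\Z^2\rtimes\{\pm1\}.
\]
The loops around the punctures generate $H_1(X)$ and are permuted by $\phi$. So $\rho(\phi_*)=1$, and each universal nilpotent cover of $X$ carries a mixing lift of an iterate.

On the other hand, for the cover $\R^2-\frac12\Z^2$ we have $G_0=\Z^2$ and $\rho_G=\lambda>1$, so no iterate has a transitive lift to it. Since $G$ is metabelian, no iterate has a transitive lift to the universal metabelian cover.

\subsection{Homology does not detect the mixing lifts}\label{engel}
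We construct a lift to $M_2$ which has a wandering open set, although its projection to $M_1$ is mixing. The obstruction is the quadratic quantity responsible for the rigid curves of the Engel distribution (compare \cite{BH}).

Start with a rel \pA\ map of the torus which acts on homology by a nontrivial shear; for examples see \cite[\S11.1]{Bo}. Apply Theorem~\ref{cover} to the cover by the plane, and choose a nonsingular periodic point in $O$. Let $\phi$ be an iterate which fixes this point and its four prongs. Blow the point up to a circle, obtaining a one-holed torus $M$. Let $\Phi$ be a lift of $\phi$ to $M_2$ which fixes a boundary point. Its projection to $M_1$ is mixing by the choice of the periodic point.

On $\pi_1(M)$ the map $\phi$ acts as a nonzero power of a nonseparating Dehn twist, times a power of the boundary twist. The boundary twist acts trivially on the deck group $G$ of $M_2$, which is the Heisenberg group. So there are generators $a,b$ of $G$ and an integer $m>0$ with
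\[
\Phi^{-1}a\Phi=ab^m,\qquad \Phi^{-1}b\Phi=b .
\]
The commutator $\zeta=aba^{-1}b^{-1}$ is central in $\Gamma=G\rtimes\langle\Phi\rangle$. Give $\R^4$ the group law
\[
(x,y,w,z)(x',y',w',z')=(x+x',\ y+y',\ w+w'+yx',\ z+z'+yw'+\tfrac12y^2x').
\]
Checking the relations shows that
\[
\Phi\mapsto(m,0,0,0),\qquad a\mapsto(0,1,0,0),\qquad b\mapsto(0,0,1,-\tfrac12)
\]
defines a homomorphism on $\Gamma$, and that it sends $\zeta$ to $(0,0,0,1)$.

Let $K\subset M_2$ be a compact set with nonempty interior and $GK=M_2$. Let $D$ be the finite set of elements $\delta\in\Gamma$ of degree one with $\delta K\cap K\neq\emptyset$. Right multiplication by $(m,y',w',z')$ changes the last coordinate by
\[
z'+yw'+\tfrac12my^2\geq z'-\frac{(w')^2}{2m}.
\]
So there is a constant $C_2$ such that the image of every element of $D^k$ has last coordinate at least $-C_2k$.

Take an integer $j>C_2$ and put $\gamma=\zeta^{-j}\Phi$. Suppose that $x$ and $\gamma^kx$ both lie in $K$, with $k>0$. Choose $g_i\in G$ with $\gamma^ix\in g_iK$ and $g_0=g_k=1$. Then $g_i^{-1}\gamma g_{i-1}\in D$ for each $i$, and so $\gamma^k\in D^k$. But the image of $\gamma^k$ is $(km,0,0,-jk)$, a contradiction. Thus $K$ is wandering for $\gamma$, while $\gamma$ and $\Phi$ have the same mixing projection to $M_1$.

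\begin{thebibliography}{CSCA}
\small
\bibitem[Ad]{Ad} T. Adachi, Closed orbits of an Anosov flow and the fundamental group, \emph{Proc. Amer. Math. Soc.} 100 (1987).

\bibitem[AZ]{AZ} S. Addas-Zanata, Area-preserving diffeomorphisms of the torus whose rotation sets have non-empty interior, \emph{Ergodic Theory Dynam. Systems} 35 (2015), 1--33.

\bibitem[AJ]{AJ} S. Addas-Zanata and B. de Paula Jacoia, A condition that implies full homotopical complexity of orbits, arXiv:1804.04505.

\bibitem[ACRT]{ACRT} M. Artigiani, R. Castorrini, D. Ravotti and Y. Tumarkin, Maharam--Pollicott--Ruelle resonances and self-similar translation flows on abelian covers, arXiv:2607.11482.

\bibitem[Av]{Av} A. Avez, Th\'eor\`eme de Choquet--Deny pour les groupes \`a croissance non exponentielle, \emph{C. R. Acad. Sci. Paris S\'er. A} 279 (1974).

\bibitem[BL]{BL} T. Barthelm\'e and L. Lu, Transitive Anosov flows on non-compact manifolds, arXiv:2503.22975.

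\bibitem[Bo]{Bo} P. Boyland, Transitivity of surface dynamics lifted to Abelian covers, \emph{Ergodic Theory Dynam. Systems} 29 (2009), 1417--1449; arXiv:0804.2245.

\bibitem[Br]{Br} M. Bridson, On the semisimplicity of polyhedral isometries, \emph{Proc. Amer. Math. Soc.} 127 (1999).

\bibitem[BH]{BH} R. Bryant and L. Hsu, Rigidity of integral curves of rank 2 distributions, \emph{Invent. Math.} 114 (1993).

\bibitem[CSCA]{CSCA} T. Cavalheiro, A. Santana, J. Cossich and V. Ayala, Controllability of discrete-time linear systems on solvable Lie groups, arXiv:2302.00145.

\bibitem[DS]{DS} A. Da Silva, Controllability of linear systems on solvable Lie groups, arXiv:1411.5979.

\bibitem[Fa]{Fa} A. Fathi, Homotopical stability of pseudo-Anosov diffeomorphisms, \emph{Ergodic Theory Dynam. Systems} 10 (1990).

\bibitem[FLP]{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque 66--67 (1979).

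\bibitem[Fr]{Fr} D. Fried, Flow equivalence, hyperbolic systems and a new zeta function for flows, \emph{Comment. Math. Helv.} 57 (1982).

\bibitem[GT]{GT} A. Garc\'ia-Sassi and F. Tal, Essential factors for surface homeomorphisms, arXiv:2610.16743.

\bibitem[GKT]{GKT} N. Guelman, A. Koropecki and F. Tal, Rotation sets with non-empty interior and transitivity in the universal covering, \emph{Ergodic Theory Dynam. Systems} 35 (2015).

\bibitem[GM]{GM} P.-A. Guih\'eneuf and E. Militon, Hyperbolic isometries of the fine curve graph of higher genus surfaces, arXiv:2311.01087.

\bibitem[Ha]{Ha} M. Handel, Global shadowing of pseudo-Anosov homeomorphisms, \emph{Ergodic Theory Dynam. Systems} 5 (1985).

\bibitem[Ka]{Ka} V. Kaimanovich, Ergodic properties of the horocycle flow and classification of Fuchsian groups, \emph{J. Dynam. Control Systems} 6 (2000).

\bibitem[KV]{KV} V. Kaimanovich and A. Vershik, Random walks on discrete groups: boundary and entropy, \emph{Ann. Probab.} 11 (1983).

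\bibitem[MS]{MS} J. Morgan and P. Shalen, Free actions of surface groups on $\R$-trees, \emph{Topology} 30 (1991).

\bibitem[PS]{PS} M. Pollicott and R. Sharp, Pseudo-Anosov foliations on periodic surfaces, \emph{Topology Appl.} 154 (2007).

\bibitem[St]{St} K. Strebel, \emph{Quadratic Differentials}, Springer, 1984.
\end{thebibliography}

\end{document}
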